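\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\T{\mathcal T}
\newcommand\cL{\mathcal L}
\newcommand\gl{\lambda}

\title{Asymptotic distribution of protected nodes in $m$-ary search trees on both sides of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of two-protected nodes in a random $m$-ary search tree is known to be asymptotically normal for $m\le26$. We prove the conjecture of Holmgren and Janson that this fails for every $m\ge27$. The fluctuations then have order $n^\alpha$ with $\alpha>1/2$, they oscillate, and no subsequence is asymptotically normal.

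We also treat $k$-protected nodes for all $k$. For $m\le26$ their numbers are jointly asymptotically normal, with a non-singular covariance matrix. For $m\ge10^4$ all of them are non-normal. For each remaining $m$, non-normality for all $k$ is reduced to the irreducibility of one explicit polynomial.
\end{abstract}

\section{Introduction}

Protected nodes have been counted in many models of random trees, see e.g.\ \cite{DJ,HJ,HJbst,HJsurvey,HJS,MW}. The \emph{rank} of a node is its distance to the nearest leaf among its descendants, so leaves have rank $0$. A node is \emph{$k$-protected} if its rank is at least $k$.

Let $Z_{k,n}$ be the number of $k$-protected nodes in the random $m$-ary search tree $\T_n$ with $n$ keys (see Section~\ref{Strees}). Holmgren and Janson \cite{HJ} proved that $Z_{2,n}$ is asymptotically normal for $m=3$. In \cite[Section 5.1]{HJ} they conjectured that the same is true for all $m\le26$, and that the distribution is non-normal and oscillating for all $m\ge27$. Holmgren, Janson and \v Sileikis \cite{HJS} proved the first conjecture. We prove the second, and extend both to higher $k$.

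The threshold comes from the polynomial
\[
\phi_m(s):=\prod_{j=1}^{m-1}(s+j)-m!.
\]
Its roots are simple, and its only real roots are $1$ and, for odd $m$, $-m-1$. All roots other than $1$ have real part less than $1$, and less than $1/2$ if $m\le26$. For $m\ge27$, the largest real part among them is attained by one conjugate pair $\gl,\bar\gl$, where
\[
\gl=\alpha+i\beta,\qquad 1/2<\alpha<1,\quad \beta>0;
\]
see \cite{MP,FK}. Let $\psi_m\in\mathbb Z[s]$ be $\phi_m$ divided by its one or two real linear factors. Our main theorem is the following. The constants $\mu_k$ and $C_k$ depend on $m$ and are given in \eqref{constants}.

\begin{thm}\label{main}
Let $m\ge27$. There are a complex random variable $W$ and a number $\gamma<\alpha$ such that, for every $k\ge1$,
\begin{equation}\label{expansion}
Z_{k,n}=\mu_kn+\Re\bigl(C_kWn^{\gl}\bigr)+\varepsilon_{k,n},
\end{equation}
where $\|\varepsilon_{k,n}\|_r=O(n^\gamma)$ for every $r<\infty$, and $\varepsilon_{k,n}=o(n^\alpha)$ a.s. Moreover, $C_k\ne0$ in each of the following cases:
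\begin{itemize}
\item[\textup{(i)}] $k\le2$, and $m\ge27$ is arbitrary;
\item[\textup{(ii)}] $m\ge10^4$, and $k$ is arbitrary;
\item[\textup{(iii)}] $\psi_m$ is irreducible over $\mathbb Q$, and $k$ is arbitrary.
\end{itemize}
In these cases $\Var Z_{k,n}=\Theta(n^{2\alpha})$, and $(Z_{k,n}-\E Z_{k,n})/n^\alpha$ has no limit in distribution. Furthermore, no subsequence of $Z_{k,n}$, however centred and scaled, has a non-degenerate normal limit.
\end{thm}

Thus \emph{the number of two-protected nodes is asymptotically normal if and only if $m\le26$}. Below the threshold we have the next result. Normality was known for $k\le2$ \cite{HJ,HJS}, and for all $k$ when $m=2$ \cite{HJbst}.

\begin{thm}\label{normal}
Let $2\le m\le26$ and $K\ge1$. Then
\[
n^{-1/2}\bigl(Z_{k,n}-\mu_kn\bigr)_{k=1}^K\stackrel d\longrightarrow\mathcal N(0,\Sigma),
\]
with convergence of all moments, and $\Sigma$ is positive definite.
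\end{thm}

\begin{rem}
We expect that $C_k\neq0$ always, but we have not proved this. The remaining cases have $k\ge3$ and $27\le m<10^4$. By (iii), they would all follow from the irreducibility of finitely many explicit polynomials. We have not carried out that computation. Remark~\ref{Rtwin} verifies (iii) for some values, including $m=30$ and $m=60$.
\end{rem}

For the total number of nodes, non-normality is due to Chern and Hwang \cite{CH}. The variable $W$ and expansions of the form \eqref{expansion} are due to Chauvin and Pouyanne \cite{CP}. Fill and Kapur \cite{FK} treat additive functionals whose toll depends only on the size of the tree. As noted in \cite{HJS}, urn theory \cite{Janson} also gives an expansion of $Z_{2,n}$ for $m\ge27$. See further \cite{IKM,KKM} for fluctuations in continuous time, and \cite{HIJ} for first-order results in general split trees. Such general results leave open the possibility that the coefficient $C_k$ vanishes, and our main task is to exclude it.

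Theorem~\ref{normal} is proved in Section~\ref{Ssmall}. Theorem~\ref{main} is proved in Section~\ref{Stwo}, except for cases (ii) and (iii), which are treated in Section~\ref{Shigher}.

\subsection{Protected nodes described by additive functionals}

\subsubsection{$M$-ary search trees}\label{Strees}

A node holds at most $m-1$ keys, and we start with an empty root. When a node becomes full it receives $m$ empty children. Empty nodes are \emph{external} and the others \emph{internal}. A leaf is an internal node with no internal child, and only internal nodes have a rank.

A node with $i\le m-2$ keys has $i+1$ \emph{gaps}, so a tree $T$ with $|T|=n$ keys has $n+1$ gaps. We obtain $\T_{n+1}$ from $\T_n$ by inserting a key in a uniformly random gap. For $n\ge m-1$, the sizes $(n_1,\dots,n_m)$ of the subtrees of the root are uniform among the $\binom n{m-1}$ non-negative solutions of $\sum n_i=n-m+1$. Given the sizes, the subtrees are independent random search trees.

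\subsubsection{Additive functionals}

Let $f$ be a bounded real function on trees, called the \emph{toll}. Put $X_f(T):=\sum_vf(T_v)$, where $v$ ranges over internal and external nodes, and the \emph{fringe subtree} $T_v$ consists of $v$ and its descendants. Note that $X_f(T)=O(|T|+1)$. The functional $|T|+1$ is of this type, with toll $(|T|+1)\mathbf 1\{|T|\le m-2\}$.

Let $B$ be the beta function and $H_m$ the harmonic number. Put $\kappa(s):=\sum_{j=1}^{m-1}(s+j)^{-1}$ and, for $\Re s>0$,
\[
c_f(s):=\sum_{n\ge0}\E f(\T_n)\,B(n+1,s+1).
\]
Define
\begin{equation}\label{constants}
\mu_f:=\frac{c_f(1)}{H_m-1},\qquad\qquad
C_f:=\frac{2c_f(\gl)}{\kappa(\gl)\Gamma(\gl+1)}\quad(m\ge27).
\end{equation}
When $f(T)$ is the indicator that the root is $k$-protected, we have $X_f(\T_n)=Z_{k,n}$, and we write $c_k,\mu_k,C_k$.

We use two known results. The first is the Exact Transfer Theorem of \cite{FK}, with coefficients extracted.

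\begin{thm}[\cite{FK}]\label{transfer}
Suppose that $a_n=b_n$ for $n\le m-2$, and that
\begin{equation}\label{rec}
a_n=b_n+\sum_{i=1}^m\E a_{n_i},\qquad n\ge m-1.
\end{equation}
Then, for $n\ge m-1$,
\[
a_n=b_n+\sum_{\phi_m(\rho)=0}\frac1{\kappa(\rho)}\sum_{j<n}\frac{b_j}{j+1}\prod_{i=j+2}^n\Bigl(1+\frac\rho i\Bigr).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{HJS}}]\label{fringe}
If $m\le26$ and $f$ has finite support, then $n^{-1/2}(X_f(\T_n)-\mu_fn)\stackrel d\to\mathcal N(0,\sigma^2)$ for some $\sigma^2\ge0$.
\end{thm}

The product in Theorem~\ref{transfer} is $O\bigl(((n+1)/(j+1))^{\Re\rho}\bigr)$. Hence
\begin{equation}\label{bound}
|a_n|\le|b_n|+O(n)\sum_{j<n}\frac{|b_j|}{(j+1)^2}.
\end{equation}
For $\Re\rho>0$, the product divided by $j+1$ equals $\binom{n+\rho}nB(j+1,\rho+1)$. If $(b_j)$ is bounded, extending the inner sum to all $j$ therefore changes it by $O(1)$. Taking $b_n=\E f(\T_n)$ gives, for $n\ge2$,
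\begin{equation}\label{mean}
\E X_f(\T_n)=\sum_{\phi_m(\rho)=0,\ \Re\rho>0}\frac{c_f(\rho)}{\kappa(\rho)}\binom{n+\rho}n+O(\|f\|_\infty\log n).
\end{equation}
The term with $\rho=1$ is $\mu_f(n+1)$.

\subsubsection{Protected nodes in continuous time}\label{Scont}

We follow \cite{DJ,HJsurvey}. Let each gap receive a key at rate $1$, and let $N_t$ be the number of keys at time $t$. Throughout,
\[
x:=e^{-t},\qquad z:=1-e^{-t}.
\]
The Yule process $N_t+1$ is independent of $(\T_n)$. We have $\P(N_t=n)=xz^n$, and $e^{-t}N_t$ converges a.s.\ to a standard exponential variable $\mathcal E$. The root becomes full at a time $\xi$ with
\begin{equation}\label{xi}
\P(\xi\le t)=z^{m-1},\qquad \E e^{-s\xi}=\prod_{j=1}^{m-1}(1+s/j)^{-1}.
\end{equation}
After this time its subtrees evolve as independent copies of the whole process.

Let $p_{k,n}$ be the probability that the root of $\T_n$ is $k$-protected, and put
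\[
A_k(z):=\sum_np_{k,n}z^n,\qquad h_k(t):=xA_k(z).
\]
Then $h_k(t)$ is the corresponding probability at time $t$, and $c_k$ is its Laplace transform. We have $h_k\le h_1=z^m$. The root is $(k+1)$-protected exactly when it is full, each child is external or $k$-protected, and some child is internal. Thus
\begin{equation}\label{hrec}
h_{k+1}(t)=\E g_k(t-\xi),\qquad g_k(t):=(x+h_k(t))^m-x^m,
\end{equation}
where $g_k(t):=0$ for $t<0$. Since $\E e^{-\gl\xi}=1/m$,
\begin{equation}\label{cg}
m\,c_{k+1}(\gl)=\int_0^\infty e^{-\gl t}g_k(t)\,dt.
\end{equation}

\section{Protected nodes for $m\le26$}\label{Ssmall}

We begin with a moment bound that holds for all $m$.

\begin{Lemma}\label{moments}
Let $f$ be bounded and $X_n:=X_f(\T_n)$. Suppose either that $\gamma>1/2$ and $\E X_n=O(n^\gamma)$, or that $\gamma=1/2$ and $\E X_n^2=O(n)$. Then $\|X_n\|_r=O(n^\gamma)$ for every $r<\infty$. The implied constant depends on $f$ only through bounds on $\|f\|_\infty$ and on the constant in the hypothesis.
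\end{Lemma}

\begin{proof}
For $n\ge m-1$ we have $X_n=f(\T_n)+\sum_iX^{(i)}$, where the contributions $X^{(i)}$ of the subtrees are independent given the sizes. Hence $\E X_n^2$ satisfies \eqref{rec} with
\begin{equation}\label{bn}
|b_n|\le m^2\max_{j\le n}|\E X_j|^2+\E\bigl(2|f(\T_n)X_n|+f(\T_n)^2\bigr).
\end{equation}
In the first case this is $O(n^{2\gamma}+n)$, and \eqref{bound} gives the claim for $r=2$.

For integers $r\ge3$ we use induction. Expanding $(\|f\|_\infty+\sum_i|X^{(i)}|)^r$ gives $\E|X_n|^r\le\sum_i\E|X^{(i)}|^r+O(n^{r\gamma})$. The solution of \eqref{rec} is increasing in $(b_n)$, and $r\gamma>1$, so \eqref{bound} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
We first extend Theorem~\ref{fringe} to every bounded $f$. For $N\ge m$ let
\[
f_N(T):=f(T)\mathbf 1\{|T|>N\},\qquad Y_n:=X_{f_N}(\T_n)-\mu_{f_N}(n+1).
\]
Then $\mu_{f_N}=O(1/N)$, and $Y_n$ is an additive functional whose toll is bounded uniformly in $N$. By \eqref{mean}, $\E Y_n=O(n^{\gamma})$ for some $\gamma<1/2$. Lemma~\ref{moments} gives $\|Y_n\|_2=O(n^{2/3})$, uniformly in $N$.

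Thus the bound \eqref{bn} for $Y_n$ is $O(n^\eta)$, where $\eta:=\max(2\gamma,2/3)<1$. For $n\le N$ it is $O((n+1)^2/N^2)$, since then $Y_n=-\mu_{f_N}(n+1)$. By \eqref{bound},
\begin{equation}\label{trunc}
\limsup_{n\to\infty}n^{-1}\E Y_n^2=O(N^{\eta-1}).
\end{equation}
The same argument without truncation gives $\|X_f(\T_n)-\mu_f(n+1)\|_2=O(n^{1/2})$.

By Theorem~\ref{fringe}, the toll $f-f_N$ has a normal limit with some variance $\sigma_N^2$. These variances are bounded, by Fatou's lemma, so a subsequence of them converges to some $\sigma^2$. Now \eqref{trunc} and the standard approximation theorem \cite[Theorem 3.2]{Bill} give
\[
n^{-1/2}(X_f(\T_n)-\mu_fn)\stackrel d\longrightarrow\mathcal N(0,\sigma^2).
\]
All moments converge by Lemma~\ref{moments}, and joint convergence follows by the Cram\'er--Wold device.

It remains to show that $\sigma^2>0$ for a non-trivial linear combination $X$ of $Z_{1,n},\dots,Z_{K,n}$. Write $X=\sum_vw(\operatorname{rank}v)$, where $w(0)=0$, and $w$ is eventually constant but not identically zero.

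For $r\ge2$, take a path of $r$ full nodes followed by a leaf with one key. Moving this leaf so that it becomes a child of the root decreases $X$ by $w(r)+w(r-1)-w(1)$. If all these numbers vanished, $w$ would alternate between $w(1)$ and $0$, and so would be identically zero. Hence there are trees $U',U''$ of equal size with $X(U')\ne X(U'')$.

Let $T'$ have a full root, one key in its first subtree, $U'$ as its second subtree, and no other keys. Define $T''$ in the same way from $U''$. The fringe subtrees of $\T_n$ that belong to $\{T',T''\}$ are disjoint, and their expected number is $\Theta(n)$ by \eqref{mean}. Given their positions and the rest of the tree, they are independent, and each equals $T'$ with a fixed probability in $(0,1)$. Both $T'$ and $T''$ have a root of rank $1$, so these choices affect no rank outside the subtrees. Hence $\Var X(\T_n)\ge cn$ for some $c>0$ and all large $n$.
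\end{proof}

\section{Two-protected nodes for $m\ge27$}\label{Stwo}

From now on $m\ge27$. We first prove \eqref{expansion} and its consequences for all $k$, and then show that $C_1,C_2\ne0$.

\subsection{The oscillating term}

We use the martingale of \cite{CP}. Let $u_i:=\binom{i+\gl}i$, and let $M_n$ be the sum, over the non-full nodes of $\T_n$, of $u_i$ with $i$ the number of keys in the node. Since $(i+1)(u_{i+1}-u_i)=\gl u_i$ and $u_{m-1}=m=mu_0$, we have
\[
\E(M_{n+1}\mid\T_0,\dots,\T_n)=\Bigl(1+\frac\gl{n+1}\Bigr)M_n.
\]
Thus $W_n:=M_n/u_n$ is a martingale with mean $1$. Deterministically, $M_n=O(n)$ and $M_{n+1}-M_n=O(1)$, so $W_n=O(n^{1-\alpha})$ and $W_{n+1}-W_n=O(n^{-\alpha})$. Hence $W_n$ converges a.s.\ and in $L^2$ to a limit $W$. Azuma's inequality gives
\begin{equation}\label{azuma}
\P(|W-W_n|>y)\le4\exp(-cy^2n^{2\alpha-1})
\end{equation}
for some $c>0$. In particular, $\|M_n-Wn^\gl/\Gamma(\gl+1)\|_r=O(n^{1/2})$ for every $r$.

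Choose $\gamma\in(1/2,\alpha)$ larger than the real parts of all roots of $\phi_m$ other than $1,\gl,\bar\gl$. The variable
\[
Z_{k,n}-\mu_k(n+1)-2\Re\bigl(c_k(\gl)M_n/\kappa(\gl)\bigr)
\]
is an additive functional with bounded toll, and its mean is $O(n^\gamma)$ by \eqref{mean}. Lemma~\ref{moments} now gives \eqref{expansion} with the stated $L^r$ bounds. The a.s.\ bound follows from Markov's inequality with $r$ large and the Borel--Cantelli lemma.

\begin{Lemma}\label{LW}
For every complex $a\ne0$, the variable $\Re(aW)$ is neither constant nor normal. The law of $W-1$ is not rotation invariant.
\end{Lemma}

The non-constancy also follows from \cite{CLP}, where $W$ is shown to have a density.

\begin{proof}
Suppose that $\Re(aW)$ is constant. Then so is each $\Re(aW_n)$. For $n\ge m+1$, take two trees with $n$ keys that agree except that the first two subtrees of the root have sizes $(1,1)$ and $(2,0)$, respectively. Their values of $M_n$ differ by $\Delta:=2u_1-u_2-u_0=\gl(1-\gl)/2\ne0$. So $a\Delta/u_n$ is purely imaginary for all $n\ge m+1$. This is impossible, since $u_{n+1}/u_n$ is not real.

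For large $y$, use \eqref{azuma} with $n$ a small multiple of $y^{1/(1-\alpha)}$, so that $|W_n|\le y$. This gives $\P(|W|>2y)\le4\exp(-c'y^{1/(1-\alpha)})$. Since $1/(1-\alpha)>2$, the tails of $\Re(aW)$ are too light for a non-degenerate normal law.

Finally, let $U:=\lim_{t\to\infty}e^{-\gl t}M_{N_t}=W\mathcal E^\gl/\Gamma(\gl+1)$. Splitting at the root gives $U=e^{-\gl\xi}(U_1+\dots+U_m)$, where the $U_i$ are independent copies of $U$, independent of $\xi$; cf.\ \cite{CLP2}. By \eqref{xi}, the formal series $\Psi(y):=\sum_r\E(U^r)y^r/r!$ therefore satisfies
\begin{equation}\label{ode}
\Psi^m=\prod_{j=1}^{m-1}\Bigl(1+\frac\gl j\,y\frac d{dy}\Bigr)\Psi.
\end{equation}
Suppose that $W-1$ is rotation invariant. Then $\E W^r=1$ for all $r$, so $\E U^r=\Gamma(1+r\gl)/\Gamma(1+\gl)^r$. Since $|\Gamma(1+r\gl)|\le\Gamma(1+r\alpha)$ and $\alpha<1$, $\Psi$ is then a non-constant entire function of finite order.

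Let $\Psi^*(R):=\max_{|y|=R}|\Psi(y)|$. For each $\delta>0$, \eqref{ode} and Cauchy's estimates give $\Psi^*(R)^m=O(\Psi^*((1+\delta)R))$. So $\log\Psi^*((1+\delta)R)\ge2\log\Psi^*(R)$ for large $R$, and the order of $\Psi$ is at least $\log2/\log(1+\delta)$. Letting $\delta\to0$ gives a contradiction.
\end{proof}

Suppose now that $C_k\ne0$. Every sequence $n\to\infty$ has a subsequence along which $n^{i\beta}$ tends to some $e^{i\theta}$, and every $\theta$ occurs for some sequence. Along such a subsequence,
\[
n^{-\alpha}(Z_{k,n}-\E Z_{k,n})\longrightarrow\Re\bigl(C_ke^{i\theta}(W-1)\bigr)\qquad\text{in }L^2.
\]
By Lemma~\ref{LW}, these limits are non-degenerate and non-normal. By the same lemma and the Cram\'er--Wold theorem, their laws are not all equal. Together with the convergence of types theorem, this proves the last two sentences of Theorem~\ref{main}. It remains to show that $c_k(\gl)\ne0$ in cases (i)--(iii).

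\subsection{The coefficient for two-protected nodes}

\begin{Lemma}\label{Lroot}
We have $|\gl|<3$ for $m\ge27$, and $\beta<3/4$ for $m\ge10^4$.
\end{Lemma}

\begin{proof}
For $0\le y\le\beta$, let $a(y)\in[\alpha,1]$ solve $\prod_{j=1}^{m-1}|a(y)+iy+j|=m!$. The function $a$ is continuous and strictly decreasing, so $\sum_j\arg(a(y)+iy+j)$ increases from $0$. If this sum reached $2\pi$ at some $y<\beta$, then $\phi_m$ would have a root with real part in $(\alpha,1)$. Hence $\sum_{j=2}^m\arctan(\beta/j)\le2\pi$.

On the other hand, $\arctan u\ge u-u^3/3$ gives
\[
\sum_{j=2}^m\arctan(y/j)\ge y(H_m-1)-0.07y^3.
\]
Since $H_{27}>3.89$ and $H_{10^4}>9.78$, the right side exceeds $6.5$ for $y=2.8$, $m\ge27$, and for $y=3/4$, $m\ge10^4$. Finally, $1+2.8^2<9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
We have $c_1(\gl)=B(\gl,m+1)\ne0$. Next, put $\nu_l:=m(m-l)$. Expanding $g_1=(x+z^m)^m-x^m$ in \eqref{cg} gives
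\begin{equation}\label{c2}
m\,c_2(\gl)=\sum_{l=0}^{m-1}\binom mlB(\gl+l,\nu_l+1)=B(\gl,m^2+1)\Bigl(1+\sum_{l=1}^{m-1}r_l(\gl)\Bigr),
\end{equation}
where
\[
r_l(s):=\binom ml\frac{\nu_l!}{\nu_0!}\prod_{j=0}^{l-1}(s+j)\prod_{j=l+\nu_l+1}^{\nu_0}(s+j).
\]
The polynomial $r_l$ has non-negative coefficients. By Lemma~\ref{Lroot}, with $d:=m-l$,
\[
|r_l(\gl)|\le r_l(3)=\binom{l+2}2\frac{m!}{d!}\,\frac{\prod_{j=1}^3(\nu_0+j)}{\prod_{j=1}^{l+3}(\nu_l+j)}
\le\binom{l+2}2\,m^3\cdot\frac{m!}{d!\,m^l}\,d^{-l-3}.
\]
Note that $m!/(d!\,m^l)\le1$. The term $l=1$ is at most $3(27/26)^3/26<0.13$. The terms with $2\le l\le m/2$ sum to at most
\[
8\sum_{l\ge2}\binom{l+2}213^{-l}=8\Bigl(\Bigl(\frac{13}{12}\Bigr)^3-1-\frac3{13}\Bigr)<0.33.
\]
For $l>m/2$ we have $\frac{m!}{d!\,m^l}d^{-l-3}\le2^{-m-1}$. For $d\ge2$ this follows from the concavity of $(m+3-d)\log d$ on $[2,m/2]$. For $d=1$ it follows from $m!/m^{m-1}\le m^{3/2}e^{1-m}$. There are fewer than $m/2$ such terms, so their sum is at most $m^5(m+1)2^{-m-3}<0.38$.

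Thus $\sum_{l\ge1}|r_l(\gl)|<0.84$, and \eqref{c2} shows that $c_2(\gl)\ne0$.
\end{proof}

\begin{rem}
Formula \eqref{c2} also holds with $\gl$ replaced by the root $1$, for every $m$. For $m=3$ it gives $\mu_2=\frac25(\frac1{10}+\frac3{56}+\frac1{20})=\frac{57}{700}$, in agreement with \cite{HJ}.
\end{rem}

\section{Higher $k$}\label{Shigher}

The functions $h_k$ quickly become complicated. We give two arguments that apply to all $k$ at once.

\subsection{Large $m$}

Let $m\ge10^4$. The idea is that $g_k$ rises from $0$ to $1$ within a window whose width is bounded uniformly in $k$. When $\beta$ is small, $e^{-i\beta t}$ does not turn far enough in this window to make \eqref{cg} vanish.

Put $q_k:=1-x-h_k$ and
\[
F_k(t):=e^tq_k(t)=\sum_{n\ge1}(1-p_{k,n})z^n.
\]
Primes denote derivatives in $t$. Since $p_{k,1}=0$, we have $F_k'\ge x>0$.

\begin{Lemma}\label{front}
For every $k\ge1$ there is a time $a=a_k\ge\log m$ such that
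\begin{itemize}
\item[\textup{(a)}] $F_k'(t)/F_k(t)\le\frac14+\frac1{t-a}$ for $t>a$;
\item[\textup{(b)}] $1-h_k(t)\ge0.046$ for $0\le t\le a$;
\item[\textup{(c)}] $h_k(t)\le m^8z^{m-1}e^{2(t-a)}$ for $t\ge0$.
\end{itemize}
\end{Lemma}

We first record what (a)--(c) imply for a given $k$. Drop the index $k$, and write $Q:=1-q=x+h$, so that $g=Q^m-x^m$. By (a), (b) and the monotonicity of $F$,
\begin{equation}\label{q}
\frac34-\frac1{t-a}\le-\frac{q'}q\le1,\qquad q(t)\ge0.045e^{a-t}\qquad(t>a).
\end{equation}
Thus $q$ decreases on $[a+2,\infty)$. Since $450>e^6$, there is a unique $b>a+6$ with $mq(b)=1$. Moreover,
\begin{equation}\label{b}
b\le a+4+2\log m,\qquad mq(b+w)\le e^{-7w/12}\quad(w\ge0).
\end{equation}

On $[0,a+2]$ we have $1-h\ge0.006$, and hence
\[
(zQ)^{m-1}\le e^{-(m-1)(1-h)}\le m^{-6}.
\]
We also have $g\le mhQ^{m-1}$ and $-mg\le g'\le mQ^{m-1}h'$, where the lower bound holds because $e^{mt}g=(1+A)^m-1$ increases. Further, $h\le z^m$ and $h'\le x^2\sum_{n\ge m}nz^{n-1}\le mz^{m-1}$. Using also (b) and (c) when $t\le a$, we obtain
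\begin{equation}\label{left}
g(t)\le m^{-5}\min\bigl(1,e^{2(t-a)}\bigr),\qquad|g'(t)|\le m^{-4}\qquad(t\le a+2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{front}]
For $k=1$ take $a=\log m$. Then $F=z+\dots+z^{m-1}$, so $F'/F\le(m-1)x/z\le e^{a-t}$ for $t>a$. This gives (a), while (b) and (c) follow from $h=z^m$.

Suppose that (a)--(c) hold for $k$. We prove them for $k+1$ with
\[
a_+:=b+\log m+4.
\]
By \eqref{b}, $a_+\le a+4\log m$. Let $R(t):=e^t(1-g(t))$ for $t\in\mathbb R$. We claim that
\begin{equation}\label{R}
0\le\frac{R'(b+w)}{R(b+w)}\le\frac14+\eta(w),\qquad
\eta(w):=\begin{cases}0.76,&w<0,\\ \frac1{w+6}+\frac12e^{-7w/12},&w\ge0.\end{cases}
\end{equation}
For $t=b+w\le a+2$, this follows from \eqref{left}. For $t\ge a+2$, the function $1-g=1-Q^m+x^m$ decreases, so $R'/R\le1$. In this range we also use
\[
R=F\sum_{i=0}^{m-1}Q^i+x^{m-1},
\]
which gives $R'\ge x-(m-1)x^{m-1}\ge0$. For $t\ge b$ the same formula gives
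\[
\frac{R'}R\le\frac{F'}F+\frac{m-1}2\cdot\frac{Q'}Q\le\frac{F'}F+\frac{mq}2,
\]
since $0\le Q'\le q$ and $Q\ge1-1/m$. Now (a) and \eqref{b} yield \eqref{R}.

\emph{Property} (c). By \eqref{left}, $g(t)\le e^{2(t-a)}$ for all $t$. Thus \eqref{hrec} gives
\[
h_{k+1}(t)\le\P(\xi\le t)\,e^{2(t-a)}\le m^8z^{m-1}e^{2(t-a_+)}.
\]

\emph{Property} (b). We have $g\le1/e$ on $(-\infty,b]$, and $R$ increases. Therefore $1-g(t)\ge(1-1/e)\min(1,e^{b-t})$ for all $t$. On $[0,1]$, the variable $me^{-\xi}$ has density $(1-\frac1m)(1-\frac ym)^{m-2}\ge(1-\frac1m)(1-y)$. So for $t\le a_+$,
\[
1-h_{k+1}(t)\ge0.632\int_0^1\min(1,e^{-4}/y)(1-y)\,dy\ge0.632\cdot4e^{-4}>0.046.
\]

\emph{Property} (a). By \eqref{xi} and \eqref{hrec},
\[
1+F_{k+1}(t)=(m-1)\int_{-\infty}^t(1-e^{u-t})^{m-2}R(u)\,du.
\]
Hence $D(t):=F_{k+1}'(t)=(m-1)\E R(t-\zeta)$, where $\P(\zeta\le u)=(1-e^{-u})^{m-2}$. As functions of $\zeta$, $R(t-\zeta)$ is non-increasing and $\eta(t-b-\zeta)$ is non-decreasing. So \eqref{R} and Chebyshev's association inequality give
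\[
D'(t)/D(t)\le\tfrac14+\E\eta(t-b-\zeta).
\]
Let $t\ge a_+$ and $w:=t-b-\log m\ge4$. Since $\P(\zeta>\log m+y)\le e^{-y}$,
\[
\E\eta(t-b-\zeta)\le\int_0^\infty e^{-y}\eta(w-y)\,dy\le\int_0^w\frac{e^{-y}\,dy}{w-y+6}+\frac65e^{-7w/12}.
\]
The last integral, say $I(w)$, solves $dI/dw+I=1/(w+6)$ with $I(0)=0$. The function $1/(w+4)$ is a supersolution, so $I(w)\le1/(w+4)$. Also, $w(w+4)e^{-7w/12}\le32e^{-7/3}<10/3$ for $w\ge4$. Together these give $\E\eta(t-b-\zeta)\le1/w$.

With $\tau:=t-a_+=w-4$ and $\chi(\tau):=\tau e^{\tau/4}$, we have shown that
\[
\frac{D'}D\le\frac14+\frac1{\tau+4}=\frac{\chi''}{\chi'}.
\]
Thus $D/\chi'$ is non-increasing, and
\[
F_{k+1}(t)\ge\int_{a_+}^tD(u)\,du\ge D(t)\,\frac{\chi(\tau)}{\chi'(\tau)}.
\]
Since $\chi'/\chi=\frac14+\frac1\tau$, this is (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Fix $k\ge1$ and keep the notation above. We show that $c_{k+1}(\gl)\ne0$. Recall that $1/2<\alpha<1$ and $\beta<3/4$, so $|\gl|<5/4$.

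Let $\omega:=-m\log Q\ge mq$, so that $g=e^{-\omega}-x^m$. For $t\ge a+2$ we have $-\omega'/\omega\ge-q'/q$. By \eqref{q}, this is at least $1/4$, and at least $1/2$ when $t\ge a+4$. Further, $\omega(a+4)\ge450e^{-4}>8$ and $\omega(b)<2$. Hence there are $a+4<t_0<t_1<b$ with $\omega(t_0)=8$ and $\omega(t_1)=2$.

For $0<y\le8$, define $u(y):=t_1-t$, where $t\ge t_0$ solves $\omega(t)=y$. Then
\begin{equation}\label{u}
u(y)\text{ lies between }0\text{ and }2\log(y/2).
\end{equation}
In particular $e^{t_1-t_0}\le16$. Integration by parts on $[t_0,\infty)$ gives
\begin{equation}\label{parts}
\gl\int_0^\infty e^{\gl(t_1-t)}g(t)\,dt=\int_0^8e^{\gl u(y)}e^{-y}\,dy+\delta,
\end{equation}
where $\delta$ has four parts.
\begin{itemize}
\item The boundary term at $t_0$ has modulus at most $16e^{-8}$.
\item On $[a+2,t_0]$ we have $\omega(t)\ge8+2(t_0-t)$, so this interval contributes at most $20e^{-8}$.
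\item By \eqref{b} and \eqref{left}, the interval $[0,a+2]$ contributes at most $\frac54e^6m^{-3}$.
\item The term $x^m$ on $[t_0,\infty)$ contributes at most $20m^{-m}$.
\end{itemize}
Hence $|\delta|<0.013$.

We now bound the real part of the last integral in \eqref{parts}. We use \eqref{u}, and the fact that $\frac32\log2<\pi/3$.

For $2\le y\le4$ we have $e^{\alpha u}\cos\beta u\ge e^{u/2}\cos(3u/4)\ge1$, because the middle function is log-concave on $[0,2\log2]$ and at least $1$ at both ends. This range contributes at least $e^{-2}-e^{-4}>0.117$.

For $1\le y\le2$ we have $e^{\alpha u}\cos\beta u\ge y^2/8$. This range contributes at least $(5e^{-1}-10e^{-2})/8>0.060$.

The real part of the integrand is negative only if $|u|>\pi/(2\beta)>2\pi/3$, which requires $y<0.71$ or $y>5.6$. In the first case write $u=-\pi/(2\beta)-r$. Then
\[
-e^{\alpha u}\cos\beta u\le e^{-\pi/3}\cdot\tfrac34re^{-r/2}<0.2,
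\]
so we lose at most $0.2(1-e^{-0.71})<0.102$. In the second case we lose at most $\int_{5.6}^\infty\frac14y^2e^{-y}\,dy<0.042$.

The real part is therefore at least $0.033>|\delta|$. By \eqref{cg} and \eqref{parts}, $c_{k+1}(\gl)\ne0$.
\end{proof}

\subsection{An arithmetic criterion for all $m\ge27$}

We will see that $c_k$ is a rational function over $\mathbb Q$. If $\psi_m$ is irreducible, it therefore suffices to find one root of $\psi_m$, in any extension of $\mathbb Q$, at which $c_k$ does not vanish. We find a $p$-adic root at which the linear part of the recursion for $A_k$ dominates.

Choose a prime $p$ with $m/2<p\le2(m-1)/3$. For $27\le m\le49$, one of $17,19,23,29$ will do. For $m\ge50$ we use Nagura's theorem \cite{Nagura}, that $(y,6y/5)$ contains a prime whenever $y\ge25$. Put $d:=2p-m+1$, so that $2\le d\le p/2$. Let $v$ be the valuation on $\overline{\mathbb Q}_p$ with $v(p)=1$. Then $v(m)=0$ and $v(m!)=1$.

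Let $\mathcal R:=\mathbb Q[x,x^{-1},t]$, regarded as a ring of power series in $z$. It is closed under integration in $z$, and we let $S$ denote $(m-1)$-fold integration from $0$. We have $A_1=z^m/x$. Splitting $\T_n$ at the root gives
\[
\binom n{m-1}p_{k+1,n}=[z^{n-m+1}]\bigl((1+A_k)^m-1\bigr),
\]
that is,
\begin{equation}\label{Arec}
A_{k+1}=m!\,S(A_k+E_k),\qquad E_k:=\frac1m\sum_{l=2}^m\binom mlA_k^l.
\end{equation}
Thus $A_k\in\mathcal R$. For $A\in\mathcal R$, the Laplace transform of $xA$ is a function $\cL A\in\mathbb Q(s)$ with poles only at integers. In particular $c_k=\cL A_k\in\mathbb Q(s)$.

Say that $s\in\overline{\mathbb Q}_p$ is \emph{near} the integer $y$ if $v(s-y)=1/2$. For an integer $l$ we then have $v(s+l)=1/2$ if $p\mid y+l$, and $v(s+l)=0$ otherwise.

\begin{Lemma}\label{series}
Let $A=\sum_na_nz^n/n!\in\mathcal R$, and let $s$ be near an integer. Then, with $p$-adic convergence,
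\[
\cL A(s)=\sum_{n\ge0}\frac{a_n}{(s+1)(s+2)\cdots(s+n+1)}.
\]
\end{Lemma}

\begin{proof}
We have $v(a_n)\ge v(n!)-O(\log n)\ge n/p-O(\log n)$, while the denominator has valuation $n/(2p)+O(1)$. So the series converges.

Regard both sides as linear functionals $L$ of $G:=xA$. Differentiating $G$ in $t$ replaces $a_n$ by $a_{n+1}-(n+1)a_n$. Summation by parts then shows that the series satisfies $L(G')=sL(G)-G(0)$, as the Laplace transform does. So the difference $L_0$ of the two functionals satisfies $L_0(G')=sL_0(G)$.

Finally, $P(d/dt)G=0$ for some non-zero polynomial $P$ whose roots are all integers. Hence $P(s)L_0(G)=0$, and $P(s)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
For $A=\sum_na_nz^n/n!$, define
\[
w(A):=\inf_n\bigl(2p\,v(a_n)-n\bigr).
\]
Then $w(A\tilde A)\ge w(A)+w(\tilde A)$ and $w(m!\,SA)=w(A)+d$. The series $A_1$ and $E_1$ have $p$-integral coefficients, and they start at $z^m$ and $z^{2m}$, respectively. Since $v(n!)\ge\lfloor n/p\rfloor$, we get $w(A_1)\ge1$ and $w(E_1)\ge p+1$. By \eqref{Arec} and induction, $w(A_j)\ge(j-1)d+1$ and $w(E_j)\ge2(j-1)d+2$. Hence
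\begin{equation}\label{wE}
w(E_j)>jd+1\qquad\text{for all }j\ge1.
\end{equation}

Fix $k$. The residues of $-kd$ and $-(k-1)d$ modulo $p$ cannot both lie among the $d$ consecutive residues $p-d+1,\dots,p$. So there is an $i\in\{1,\dots,p-d\}$ congruent to one of them.

Both $i$ and $i+p$ lie in $\{1,\dots,m-1\}$. Hence, when $\phi_m$ is expanded in powers of $s+i$, the first three coefficients have valuations $1,1,0$. The Newton polygon gives a root $\rho$ near $-i$. This root is irrational, so $\psi_m(\rho)=0$.

Put $s_j:=\rho+(k-j)(m-1)$ for $1\le j\le k$. Since $m-1\equiv-d\pmod p$, our choice of $i$ makes $s_j$ near $y_j$, where either $y_j=jd$ for all $j$, or $y_j=(j-1)d$ for all $j$. We claim that
\begin{equation}\label{val}
v\bigl(c_j(s_j)\bigr)=\tfrac12\lfloor y_j/p\rfloor,\qquad1\le j\le k.
\end{equation}
We have $c_1(s)=m!/\prod_{l=0}^m(s+l)$, and in both cases $[y_1,y_1+m]$ contains exactly two multiples of $p$. This gives \eqref{val} for $j=1$.

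Next, \eqref{Arec} and Lemma~\ref{series} give
\[
c_{j+1}(s_{j+1})=\frac{m!}{\prod_{l=1}^{m-1}(s_{j+1}+l)}\bigl(c_j(s_j)+\cL E_j(s_j)\bigr).
\]
Since $y_{j+1}+m-1=y_j+2p$, the first factor has valuation $\frac12\lfloor y_{j+1}/p\rfloor-\frac12\lfloor y_j/p\rfloor$. By \eqref{wE}, the $n$th term in the series for $\cL E_j(s_j)$ has valuation at least
\[
\frac{w(E_j)+n}{2p}-\frac12\Bigl(\frac{y_j+n+1}p-\Bigl\lfloor\frac{y_j}p\Bigr\rfloor\Bigr)>\frac12\Bigl\lfloor\frac{y_j}p\Bigr\rfloor.
\]
The left side does not depend on $n$. So adding $\cL E_j(s_j)$ does not change the valuation of $c_j(s_j)$, and \eqref{val} follows by induction.

In particular $c_k(\rho)\ne0$, so $\psi_m$ does not divide the numerator of $c_k$. If $\psi_m$ is irreducible, it is the minimal polynomial of $\gl$, and thus $c_k(\gl)\ne0$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{rem}\label{Rtwin}
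Suppose that $m+1$ is prime. By the theorems of Fermat and Wilson, modulo $m+1$,
\[
s(s-1)\phi_m(s)\equiv(s-1)^{m+1}+(s-1)^2,\qquad\text{so}\qquad\psi_m(s)\equiv\sum_{j=0}^{m-2}(1-s)^j.
\]
Suppose further that $m-1$ is a prime with primitive root $2$. Then the last sum is a cyclotomic polynomial in $1-s$, and it is irreducible modulo $m+1$, because $m+1\equiv2\pmod{m-1}$. Hence (iii) holds, for example, for $m=30$, $60$ and $102$.
\end{rem}

\end{document}
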